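\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tin}{t-in}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\cF}{\mathcal{F}}
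\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oV}{\overline{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Lifting Points in Any Characteristic]{Lifting points in a tropical variety to Puiseux series in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T10, 12J25; Secondary 12J20, 12L10, 13J15}
\keywords{Tropical geometry, Puiseux series, wild ramification.}

\begin{abstract}
Over an algebraically closed field of characteristic zero, every rational point of a tropical variety lifts to a solution in Puiseux series. In characteristic $p$ this fails. We determine the points which do lift, over an arbitrary perfect field. After adding a bounded number of coordinates permuted by the Galois group, they are the projections of those symmetric weights whose initial ideal has a symmetric zero in the torus. We also find the ramification which a lift requires. Fix the number of variables and the degree of the equations. If the equations have degree at most $h$ in $t$, then a liftable point with denominator $D$ has a lift with denominator $O(hDD')$, where $D'$ is the part of $D$ prime to $p$. This bound is optimal up to a constant factor.
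\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry studies the solutions of polynomial equations through their orders of vanishing. To pass from a tropical statement back to an algebraic one, we need to know which tropical points come from solutions, and where to look for these solutions.

An ideal $J$ in the polynomial ring over the Puiseux series field $K\{\{t\}\}$ gives rise to two sets of weights. One is the tropical variety $\Trop(J)$, defined by initial ideals. The other is the set $\Lift(J)$ of all vectors $-\val(a)$, where $a$ is a zero of $J$ whose coordinates are non-zero Puiseux series. Jensen, Markwig and Markwig proved constructively that
\[
\Lift(J)=\Trop(J)\cap\Q^n
\]
if $K$ is algebraically closed of characteristic zero (\cite{JMM08}, Theorem 2.13). In characteristic $p$ the Puiseux series field is not algebraically closed (see \cite{Abh56}, \cite{Ked01}), and the equality breaks down. Already for a plane curve, the points of an edge which lift may form a proper open subinterval (see Example \ref{ex:curve}).

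We have two aims. The first is to describe $\Lift(J)$ by initial ideals for every perfect field $K$. The second is to bound the common denominator $N$ of the exponents in a lift. In characteristic zero $N$ can be taken proportional to the denominator of the tropical point. In characteristic $p$ it may have to grow quadratically in that denominator and linearly in the $t$-degree of the equations, and we show that it never has to grow faster, whatever the dimension. The results are Theorems \ref{thm:main} and \ref{thm:sharp}.

If lifts are allowed in an algebraically closed valued field, the lifting theorem holds in all characteristics (see \cite{EKL06}, \cite{Dra08}, \cite{Pay09}, \cite{MS15}, and \cite{JMM08}, Remark 2.15). Such lifts need not be Puiseux series. For an arbitrary field of characteristic zero, the polyhedral nature of $\Lift(J)$ follows from the quantifier elimination in \cite{Pas89}. In characteristic $p$, equations with constant coefficients over henselian fields are treated in \cite{AF16}, and tamely ramified fields are treated in \cite{Kar21} assuming resolution of singularities. The closest work is that of Jahnke and Kartas \cite{JK23}, who reduce first order questions about fields such as $K\{\{t\}\}$ to the valuation ring modulo $t$. We know of no description of $\Lift(J)$ in characteristic $p$ in the literature, and of no bound for $N$.

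Our proof borrows several ideas. From \cite{JK23} we take the observation, a form of almost purity, that the inverse of Frobenius shrinks discriminants, so that wild extensions become unramified for a coarser valuation on an ultrapower. We apply it to series with restricted denominators, and the rate of shrinking produces our bound. We construct the lift one variable at a time using Kuhlmann's theorems on valued function fields (\cite{Kuh10}, \cite{Kuh19}), as he does for tame fields in \cite{Kuh16}. Carrying a Galois action along, and extending it by projectivity, is modelled on the embedding lemma of Jarden and Kiehne \cite{JK75}. Unlike the proof in \cite{JMM08}, ours uses compactness. It produces neither the additional coordinates nor the value of the constant.

Section \ref{sec:notation} contains the definitions and the main theorem. In Section \ref{sec:one} we prove a Galois equivariant lifting lemma in dimension one, and in Section \ref{sec:reduction} we pass to arbitrary dimension. In Section \ref{sec:bound} we apply this to Puiseux series and prove the main theorem. Section \ref{sec:sharp} shows that it is sharp. Some auxiliary facts on valued fields are collected in Section \ref{sec:valuation}.

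\section{Notation and the Main Theorem}\label{sec:notation}

Throughout, $K$ is a perfect field and $\ux=(x_1,\ldots,x_n)$.

\begin{definition}
We set $L_N=K((t^{1/N}))$ and $L=K\{\{t\}\}=\bigcup_{N\geq1}L_N$. The field $L$ is perfect, and it is henselian for the $t$-adic valuation $\val$. We fix algebraic closures $\oK\subset\oL$ and set $\cG=\Gal(\oL/L)$. The valuation extends uniquely to $\oL$, with value group $\Q$ and residue field $\oK$. Thus each $a\in\oL^\times$ has a unique \emph{leading term}
\[
\lt(a)=\lc(a)\cdot t^{\val(a)},\qquad \lc(a)\in\oK^\times,\qquad \val(a-\lt(a))>\val(a).
\]
We set $\lt(0)=\lc(0)=0$. Note that $\lt(\sigma a)=\sigma(\lt(a))$ for $\sigma\in\cG$.
\end{definition}

\begin{definition}
Let $\omega\in\R^n$ and $f=\sum c_\beta\ux^\beta\in\oL[\ux]$. The \emph{$t$-initial form} $\tin_\omega(f)$ is the sum of the terms $\lc(c_\beta)\ux^\beta$ for which $\omega\cdot\beta-\val(c_\beta)$ is maximal. The $t$-initial forms of the elements of an ideal $J$ generate $\tin_\omega(J)$. We write $\oV(J)$ for the zero set of $J$ in $\oL^n$. For $J\unlhd L[\ux]$ we set $V(J)=\oV(J)\cap L^n$ and
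\begin{align*}
\Trop(J)&=\{\omega\in\R^n\mid\tin_\omega(J)\text{ contains no monomial}\},\\
\Lift(J)&=\{-\val(a)\mid a\in V(J)\cap(L^\times)^n\}.
\end{align*}
A subset of $\Q^n$ is \emph{semilinear} if it is a finite union of sets, each given by finitely many conditions $\beta\cdot\omega=r$ or $\beta\cdot\omega<r$ with $\beta\in\Z^n$ and $r\in\Z$.
\end{definition}

Over $\oL$ the following is known. For (a) see \cite{Pay09} or \cite{MS15}, Section 3.2. Part (b) comes from the Gr\"obner complex, see \cite{MS15}, Sections 2.5 and 2.6.

\begin{theorem}\label{thm:known}
Let $J\unlhd\oL[\ux]$. For $\omega\in\Q^n$ let $Z_\omega$ be the zero set of $\tin_\omega(J)$ in $(\oK^\times)^n$.
\begin{enumerate}
\item A point $u\in(\oK^\times)^n$ lies in $Z_\omega$ if and only if there is a $b\in\oV(J)$ with $\lt(b_j)=u_jt^{-\omega_j}$ for all $j$.
\item The map $\omega\mapsto Z_\omega$ takes finitely many values, each on a semilinear set.
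\end{enumerate}
\end{theorem}

\begin{example}\label{ex:curve}
Let $K$ have characteristic $p>0$, let $m\geq1$ be an integer, and let
\[
J_m=\big\langle t^{pm}(x^p-x-y)-1\big\rangle\lhd L[x,y].
\]
For every rational $r<pm$ we have $\tin_{(m,r)}(J_m)=\langle x^p-1\rangle$, so that $(m,r)\in\Trop(J_m)$. However, $(m,r)$ lifts if and only if $r>0$ (see Proposition \ref{prop:curve}). Hence the $t$-initial ideal alone cannot decide whether a point lifts.
\end{example}

The missing information appears when we add coordinates which $\cG$ permutes.

\begin{definition}\label{def:system}
The group $\cG$ acts on $\oL[\ux]$ through the coefficients. A \emph{Galois system} is a finite $\cG$-stable set $\cF\subset\oL[\ux]$ containing $x_1,\ldots,x_n$.

Let $J\unlhd L[\ux]$ and fix $\cF$. For a Galois system $\cF'\subseteq\cF$ let $J_{\cF'}$ be the kernel of the surjection
\[
\oL[y_f\mid f\in\cF']\longrightarrow\oL[\ux]/\langle J,\cF\setminus\cF'\rangle:\;y_f\mapsto f.
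\]
We define $\Trop_\cF(J)$ to be the set of $\omega\in\Q^n$ for which there are a Galois system $\cF'\subseteq\cF$, a weight $w\in\Q^{\cF'}$ and a zero $u\in(\oK^\times)^{\cF'}$ of $\tin_w(J_{\cF'})$ such that
\[
w_{x_j}=\omega_j,\qquad w_{\sigma f}=w_f,\qquad u_{\sigma f}=\sigma(u_f)
\]
for all $j$, all $f\in\cF'$ and all $\sigma\in\cG$.
\end{definition}

The subset $\cF'$ only records which of the new coordinates are non-zero. If $K$ is algebraically closed, then $u$ exists if and only if
\[
\tin_w(J_{\cF'})+\langle y_{\sigma f}-y_f\mid f\in\cF',\,\sigma\in\cG\rangle
\]
contains no monomial. If $K$ also has characteristic zero, then $\cG$ is trivial and $\Trop_\cF(J)=\Trop(J)\cap\Q^n$ for every $\cF$.

We call a point $b\in\oL^n$ \emph{$\cF$-symmetric} if
\begin{equation}\label{eq:sym}
\lt\big((\sigma f)(b)\big)=\sigma\big(\lt(f(b))\big)
\end{equation}
for all $f\in\cF$ and $\sigma\in\cG$.

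\begin{lemma}\label{lem:easy}
The set $\Trop_\cF(J)$ consists of the vectors $-\val(b)$ for the $\cF$-symmetric points $b\in\oV(J)\cap(\oL^\times)^n$. It is semilinear, and
\[
\Lift(J)\subseteq\Trop_\cF(J)\subseteq\Trop(J).
\]
\end{lemma}
\begin{proof}
If $b$ is $\cF$-symmetric and has non-zero coordinates, then $\cF'=\{f\in\cF\mid f(b)\neq0\}$ is a Galois system. The first claim is therefore Theorem \ref{thm:known}(a) for the ideals $J_{\cF'}$, with $\lt(f(b))=u_ft^{-w_f}$. By Theorem \ref{thm:known}(b) the weights $w$ which occur in Definition \ref{def:system} form a semilinear set for each $\cF'$, and projections of semilinear sets are semilinear. Every point of $L^n$ is $\cF$-symmetric, which gives the first inclusion. The second holds since $\lc(b)$ is a zero of $\tin_{-\val(b)}(J)$.
\end{proof}

For an integer $D\geq1$ we write $D'$ for its largest divisor prime to $p$ if $K$ has characteristic $p>0$, and $D'=D$ otherwise.

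\begin{theorem}\label{thm:main}
For all $n,d\geq1$ there is a constant $C=C(n,d)$ with the following properties. Let $K$ be any perfect field, and let $J\unlhd K\{\{t\}\}[\ux]$ be generated by polynomials of degree at most $d$ in $\ux$.
\begin{enumerate}
\item There is a Galois system $\cF$, consisting of at most $C$ polynomials of degree at most $C$, such that for all $\omega\in\Q^n$
\[
\omega\in\Trop_\cF(J)\quad\Longleftrightarrow\quad\exists\,a\in V(J):\;-\val(a)=\omega.
\]
In particular, $\Lift(J)$ is semilinear.
\item Suppose that the generators lie in $K[t,\ux]$ and have degree at most $h$ in $t$, where $h\geq1$. Then every $\omega\in\Trop_\cF(J)\cap\frac1D\Z^n$ has a lift $a\in K((t^{1/N}))^n$ with
\[
N\leq C\cdot h\cdot D\cdot D'.
\]
If the characteristic is zero or exceeds $C$, we can achieve $N\leq C\cdot D$.
\end{enumerate}
\end{theorem}

The bound in (b) does not depend on the size of $\omega$. Neither its order of growth nor the word ``semilinear'' can be improved.

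\begin{theorem}\label{thm:sharp}
Let $K$ have characteristic $p>0$.
\begin{enumerate}
\item For all $h\geq p$ and $D\geq1$ there are an $f\in K[t,x,y]$, of degree $p$ in $(x,y)$ and at most $h$ in $t$, and an $\omega\in\Lift(\langle f\rangle)\cap\frac1D\Z^2$ which has no lift over $L_N$ for $N<\frac1{3p}hDD'$.
\item Every semilinear set is a coordinate projection of $\Lift(J)$ for some $J$.
\end{enumerate}
\end{theorem}

\begin{remark}
The criterion in Theorem \ref{thm:main}(a) holds for no imperfect field. If $c\in K\setminus K^p$, then $c^{1/p}$ is fixed by all automorphisms of $\oL$ over $L$. It is thus a symmetric zero of $x^p-c$ for every $\cF$, although this polynomial has no zero in $L$. We do not know whether semilinearity and the bound for $N$ persist over imperfect fields.
\end{remark}

\section{One-Dimensional Lifting Lemma}\label{sec:one}

In this section and the next we lift leading terms in an abstract valued field, assuming that the Galois action involved is unramified. Section \ref{sec:bound} explains how Puiseux series fit into this setting.

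\begin{definition}
For a valued field $(E,v)$ we write $O_E$, $\m_E$, $k_E$ and $\Gamma_E$ for the valuation ring, its maximal ideal, the residue field and the value group. The \emph{group of leading terms} is $\RV(E)=E^\times/(1+\m_E)$, with quotient map $\rv$. It is an extension of $\Gamma_E$ by $k_E^\times$.

An \emph{embedding} $\theta:\RV(E)\to\RV(E')$ is a group homomorphism which restricts to a field embedding $k_E\to k_{E'}$ and induces an embedding of ordered groups $\Gamma_E\to\Gamma_{E'}$. A field homomorphism $\iota:E\to E'$ \emph{lifts} $\theta$ if $\rv\circ\,\iota=\theta\circ\rv$. It is then an embedding of valued fields.
\end{definition}

Embeddings respect sums without cancellation. That is, if $\theta(\rv a)=\rv a'$ and $\theta(\rv b)=\rv b'$, then
\begin{equation}\label{eq:sum}
v(a+b)=\min\{v(a),v(b)\}\quad\Longrightarrow\quad\theta(\rv(a+b))=\rv(a'+b').
\end{equation}
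To see this, assume $v(a)\leq v(b)$, write $a+b=a(1+b/a)$ and take the residue of the second factor.

Recall that a structure is \emph{$\aleph_1$-saturated} if any countable family of first order conditions with parameters, in countably many unknowns, has a solution as soon as each finite subfamily has one.

\begin{notation}\label{not:M}
Until the end of Section \ref{sec:reduction}, $(M,v)$ is a perfect, henselian, $\aleph_1$-saturated valued field of equal characteristic with non-zero divisible value group. We set $G=\Gal(\oM/M)$, $O=O_{\oM}$ and $\m=\m_{\oM}$. An \emph{open ball} is a set $c+r\m$ with $c\in\oM$ and $r\in\oM^\times$; its \emph{radius} is $v(r)$.

Let $I\unlhd G$ be the inertia group. Its fixed field $M^{ur}$ has divisible value group and algebraically closed residue field. Hence $\RV(M^{ur})=\RV(\oM)$, and $I$ acts trivially on this group.

A \emph{$G$-field} is a countable valued field on which $G$ acts by automorphisms preserving the valuation, such that all stabilisers are open and $I$ acts trivially.
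\end{notation}

Saturation also applies to unknowns which range over prescribed finite extensions of $M$. Indeed, we may use coordinates in a basis, and the valuation on a finite extension is expressed by the norm.

\begin{theorem}[Lifting Lemma]\label{thm:one}
Let $A\subset\oM$ be an algebraically closed subfield which is a $G$-field for the natural action. Let $B\supset A$ be an algebraically closed $G$-field of transcendence degree one over $A$, with compatible action and valuation. Let $\theta:\RV(B)\to\RV(\oM)$ be a $G$-equivariant embedding which is the identity on $\RV(A)$. Then $\theta$ has a $G$-equivariant lift $B\to\oM$ which is the identity on $A$.
\end{theorem}

The idea is that the lifts on a function field inside $B$ are parametrised by an intersection of balls. We find a $G$-stable ball in it, and average its coordinate to obtain an invariant equation with exactly one solution.

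\begin{proof}
For each $b\in B$ take an unknown $\iota(b)$ in the fixed field of the stabiliser of $b$, which is finite over $M$. The assertion is a countable family of first order conditions on these unknowns. By saturation it suffices to find an equivariant lift on $F=A(\Sigma)$, where $\Sigma\subset B$ is finite, $G$-stable and not contained in $A$.

The henselisation $F^h\subseteq B$ is $G$-stable. By Proposition \ref{prop:kuhlmann} there is a $z\in F\setminus A$ such that $F^h$ is unramified over $A(z)^h$. Let $H$ be the stabiliser of $z$ and $H_0$ the intersection of its conjugates. Both are open and contain $I$.

\emph{Step 1: The possible values of $z$.} For $a\in A$ the set
\[
S_a=\{c\in\oM\setminus\{a\}\mid\rv(c-a)=\theta(\rv(z-a))\}
\]
is an open ball. Its radius $\rho_a$ is the image of $v(z-a)$ under $\theta$. If $\rho_{a'}\geq\rho_a$ and $a'\neq a$, then there is no cancellation in $z-a=(z-a')+(a'-a)$, and \eqref{eq:sum} gives $S_{a'}\subseteq S_a$. So the $S_a$ form a chain. Let $S$ be their intersection.

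For $\sigma\in H$ we have $\sigma(S_a)=S_{\sigma a}$ and $\rho_{\sigma a}=\rho_a$, so $S_a$ is $H$-stable. Since $a\in M^{ur}$ and $\RV(M^{ur})=\RV(\oM)$, it contains some $c\in M^{ur}$. Choose an open normal subgroup $H_1\unlhd H$ which contains $I$ and fixes $c$. As $\oM^{H_1}$ is unramified over $\oM^H$, it contains an element $\lambda\in O$ of trace $1$. Then
\[
\sum_{\sigma\in H/H_1}\sigma(\lambda c)=c+\sum_{\sigma\in H/H_1}\sigma(\lambda)(\sigma c-c)\in S_a\cap\oM^H.
\]
By saturation there is thus a point $c_0\in S\cap\oM^H$.

\emph{Step 2: The lifts.} Let $\cE$ be the set of $A$-homomorphisms $F^h\to\oM$ which lift $\theta$. We claim that $\iota\mapsto\iota(z)$ is a bijection $\cE\to S$.

Let $c\in S$. Then $c\notin A$, so $z\mapsto c$ defines a homomorphism on $A(z)$. It lifts $\theta$, because $A(z)^\times$ is generated by $A^\times$ and the $z-a$. Now $O_{F^h}$ is finite \'etale over the henselisation of $O_{A(z)}$. Hence:
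\begin{enumerate}
\item[$(*)$] A local homomorphism from $O_{A(z)}$ to a henselian local ring has exactly one local extension to $O_{F^h}$ for each extension of the map of residue fields.
\end{enumerate}
We apply this to $O$, with the map of residue fields given by $\theta$. Since $(F^h)^\times=A(z)^\times\cdot O_{F^h}^\times$, we obtain a unique $\iota_c\in\cE$ with $\iota_c(z)=c$, as claimed.

Let $R$ be the henselisation of $O[X]$ at $\langle\m,X\rangle$. The elements of $R\otimes_O\oM$ define functions on $\m$ (see Notation \ref{not:R}). Suppose that $r\in M^\times$ satisfies $v(r)\geq\rho_a$ for all $a$, so that $c_0+r\m\subseteq S$. Then for each $f\in F^h$
\begin{equation}\label{eq:nash}
\text{the function }\;\m\to\oM:\;s\mapsto\iota_{c_0+rs}(f)\;\text{ is given by an element of }R\otimes_O\oM.
\end{equation}
Indeed, $v(c_0-a)=\rho_a$, so the substitution $z\mapsto c_0+rX$ sends $z-a$ into $(c_0-a)(1+XR)$. It therefore sends any $f\in A(z)$ into $\iota_{c_0}(f)(1+XR)$, and it gives a local homomorphism $O_{A(z)}\to R$. By $(*)$ this extends to $O_{F^h}$, inducing $\theta$ on residue fields, and then to a homomorphism $F^h\to R\otimes_O\oM$. By the uniqueness in $(*)$, its composition with evaluation at $s$ is $\iota_{c_0+rs}$.

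\emph{Step 3: A stable ball.} Since $\theta$ is equivariant, $G$ acts on $\cE$ by $\iota\mapsto\sigma\iota\sigma^{-1}$. The corresponding action on $S$ is
\[
\sigma*c=\sigma\big(\iota_c(\sigma^{-1}z)\big).
\]
For $\sigma\in H$ this is just $\sigma(c)$, so the orbit of $c_0$ is finite. It lies in $S$, whence $v(\sigma*c_0-c_0)>\rho_a$ for all $\sigma$ and $a$. By saturation there is an $r\in M^\times$ with
\[
\rho_a\leq v(r)<v(\sigma*c_0-c_0)\quad\text{for all }a\in A,\;\sigma\in G.
\]
The ball $U=c_0+r\m$ lies in $S$ and contains the orbit of $c_0$.

Let $\sigma\in G$. By \eqref{eq:nash} and Lemma \ref{lem:R}(c), the image $\sigma*U$ of $U$ under the injective map $c\mapsto\sigma*c$ is an open ball. It contains $c_0$, so $\sigma*U\subseteq U$ or $\sigma*U\supseteq U$. Some positive power of $\sigma$ lies in $H$ and maps $U$ onto itself. Hence neither inclusion can be strict, and $\sigma*U=U$.

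\emph{Step 4: A fixed point.} For $\sigma\in G/H_0$ let $g_\sigma\in R\otimes_O\oM$ be given by
\[
g_\sigma(s)=r^{-1}\big(\iota_{c_0+rs}(\sigma z)-\sigma(c_0)\big).
\]
As $c$ runs through $U$, the element $\iota_c(\sigma z)=\sigma(\sigma^{-1}*c)$ runs through $\sigma(U)=\sigma(c_0)+r\m$. Thus $g_\sigma(\m)=\m$, and Lemma \ref{lem:R}(c) shows that $g_\sigma\in R$. Modulo $\m R$ the element $g_\sigma$ has no constant term. Let $e_\sigma\in k_{\oM}$ be its coefficient of $X$. We have $e_1=1$, since $g_1=X$.

Because $I\subseteq H_0$, the group $G/H_0$ acts faithfully on the residue field of $\oM^{H_0}$. By the linear independence of characters there is a $\lambda\in O\cap\oM^{H_0}$ with $\sum_\sigma\overline{\sigma(\lambda)}\,e_\sigma\neq0$. The reduction of $\sum_\sigma\sigma(\lambda)g_\sigma$ then has order one, so by Lemma \ref{lem:R}(a) this function has exactly one zero in $\m$. In other words, there is exactly one $\iota\in\cE$ with
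\[
\iota(z)\in U\quad\text{and}\quad\sum_{\sigma\in G/H_0}\sigma(\lambda)\big(\iota(\sigma z)-\sigma(c_0)\big)=0.
\]
Let $\tau\in G$. Then $\tau\iota\tau^{-1}$ satisfies the first condition by Step 3. It satisfies the second, as we see by applying $\tau$ to the equation and summing over $\tau\sigma$. Hence $\tau\iota\tau^{-1}=\iota$, and $\iota$ is equivariant.
\end{proof}

\section{Reduction to the One-Dimensional Case}\label{sec:reduction}

A symmetric point provides a Galois action only on the field generated by its coordinates. In order to apply the Lifting Lemma repeatedly, we first extend this action to an algebraic closure. We keep Notation \ref{not:M}.

\begin{proposition}\label{prop:general}
Let $A\subset\oM$ be as in Theorem \ref{thm:one}. Let $B_0=A(b_1,\ldots,b_n)$ be a $G$-field extending $A$ in which $G$ fixes the $b_j$, and let $B$ be an algebraic closure of $B_0$ with an extension of the valuation. Let $\theta:\RV(B)\to\RV(\oM)$ be an embedding which is the identity on $\RV(A)$ and is $G$-equivariant on $\RV(B_0)$. Then $\theta$ has a lift $\iota:B\to\oM$ which is the identity on $A$ and satisfies $\iota(b_j)\in M$ for all $j$.
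\end{proposition}
\begin{proof}
The field $B$ is algebraic over the fixed field $B_0^G$. So the automorphisms of $B$ over $B_0^G$ which preserve the valuation form a profinite group $P$. Consider the closed subgroup
\[
\widetilde G=\big\{(\sigma,\tau)\in G/I\times P\;\big|\;\tau|_{B_0}=\sigma,\;\;\theta\circ\tau=\sigma\circ\theta\big\}.
\]

We claim that $\widetilde G\to G/I$ is surjective. Since the extensions of the valuation to $B$ are conjugate over $B_0$, the action of a given $\sigma$ on $B_0$ extends to some $\tau_1\in P$. The embeddings $\sigma\theta\tau_1^{-1}$ and $\theta$ agree on $\RV(B_0)$. By Lemma \ref{lem:rv} we have $\sigma\theta\tau_1^{-1}=\theta\tau_2$ for some $\tau_2\in P$ fixing $B_0$. Then $(\sigma,\tau_2\tau_1)\in\widetilde G$.

By the same lemma the kernel of $\widetilde G\to G/I$ is trivial in characteristic zero and is a pro-$p$ group in characteristic $p$. In the latter case $G/I$ is the absolute Galois group of the field $k_M$ of characteristic $p$, so it has $p$-cohomological dimension at most one (\cite{Ser97}, II.2.2). Every extension of such a group by a pro-$p$ group splits (\cite{Ser97}, I.3.4). In both cases there is thus a continuous homomorphic section $G/I\to\widetilde G$. It makes $B$ into a $G$-field extending $B_0$ for which $\theta$ is equivariant.

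Let $A_j$ be the algebraic closure of $A(b_1,\ldots,b_j)$ in $B$. These fields are $G$-stable, $A_0=A$, $A_n=B$, and each step is trivial or has transcendence degree one. Given an equivariant lift on $A_{j-1}$, we identify $A_{j-1}$ with its image and extend the lift to $A_j$ by Theorem \ref{thm:one}. We end with an equivariant lift $\iota$ on $B$. The elements $\iota(b_j)$ are fixed by $G$, and they lie in $M$ since $M$ is perfect.
\end{proof}

\section{Bounding the Ramification}\label{sec:bound}

We prove Theorem \ref{thm:main} by showing that a sequence of counterexamples cannot exist. The series with admissible denominators will form a subfield of an ultraproduct. On this subfield we choose a valuation for which the algebraic closure of the field of coefficients is unramified.

\begin{lemma}\label{lem:subfields}
If $a\in L$ has degree $e$ over $L_N$, then $a\in L_{eN}$.
\end{lemma}
\begin{proof}
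Let $E=L_N(a)$. It lies in some $L_{keN}$, and $[L_{keN}:E]=k$. The conjugates of $t^{1/(keN)}$ differ from it by roots of unity. So its norm in $E$ is $\zeta t^{1/(eN)}$ for a root of unity $\zeta\in L$, and necessarily $\zeta\in K$. Hence $L_{eN}\subseteq E$, and the two fields have the same degree over $L_N$.
\end{proof}

\begin{notation}
Fix a non-principal ultrafilter on $\N$. Limits and the words ``almost all'' refer to it, and $\prod$ denotes the ultraproduct. We use {\L}o\'s's Theorem freely. We also use that a decreasing sequence of non-empty sets of the form $\prod Z_i$ has non-empty intersection (see \cite{CK90}, Theorems 4.1.9 and 6.1.1).

Let $K_i$ be perfect fields, with Puiseux series fields $L^{(i)}$ and Galois groups $\cG_i$. We set
\[
\bK=\prod K_i\;\subset\;\bL=\prod L^{(i)}\;\subseteq\;\Omega=\prod\overline{L^{(i)}},\qquad\bG=\prod\cG_i.
\]
The group $\bG$ acts on the algebraically closed field $\Omega$, and $\val$, $\lc$, $\lt$ and $\gamma\mapsto t^\gamma$ are defined componentwise. For a sequence $\bN=(N_i)$ of positive integers let
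\[
\bL_\bN=\bigcup_{k\geq1}\;\prod L^{(i)}_{kN_i}.
\]
We write $\bL_1$ if all $N_i$ are $1$. By Lemma \ref{lem:subfields} the field $\bL_\bN$ is algebraically closed in $\bL$. In particular, it is perfect and henselian.
\end{notation}

\begin{proposition}\label{prop:ultra}
Let $h_i$, $D_i$, $N_i$ be positive integers with $D_i\mid N_i$. Let $E\subset\bL_1$ be a countable subfield and $A$ its algebraic closure in $\Omega$. Assume:
\begin{enumerate}
\item For each $c=(c_i)\in E^\times$ there is a $k\in\N$ with $|\val(c_i)|\leq kh_i$ for almost all $i$.
\item If $\bK$ has characteristic $p>0$, then the largest power $Q_i$ of $p$ dividing $N_i$ satisfies $\lim h_iD_i/Q_i=0$.
\end{enumerate}
Let $b\in\Omega^n$ be a common zero of $f_1,\ldots,f_l\in E[\ux]$ which satisfies \eqref{eq:sym} for all $f\in A[\ux]$ and $\sigma\in\bG$. Then $f_1,\ldots,f_l$ have a common zero $a\in\bL_\bN^n$ such that $\lt(a_j)=\lt(b_j)$ for every $j$ with $\val(b_j)\in\prod\frac1{D_i}\Z$.
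\end{proposition}
\begin{proof}
\emph{Step 1: The field $M$.} Let $M_0=\bL_\bN$, and let $\oM_0$ be its algebraic closure in $\Omega$. Both have as value group the divisible hull $\Gamma$ of $\prod\frac1{N_i}\Z$. The field $M_0$ contains $\bK$ and all $t^\gamma$ with $\gamma\in\Gamma$. Let $\Lambda\subseteq\Gamma$ be the divisible hull of $\prod\frac1{D_i}\Z$, and let
\[
\Delta=\{(\gamma_i)\in\Gamma\mid\lim D_i\gamma_i=0\}.
\]
This is a convex subgroup with $\Delta\cap\Lambda=0$. Let $v$ be the valuation on $\oM_0$ obtained by reducing $\val$ modulo $\Delta$. It is trivial on $\bK$, and $(M_0,v)$ is henselian, since coarsenings of henselian valuations are henselian.

We regard $\Lambda$ as an ordered subgroup of $\Gamma/\Delta$. Choose a complement of the $\Q$-subspace $\Delta$ in $\Gamma$ which contains $\Lambda$. It yields a homomorphic section $\pi:\Gamma/\Delta\to M_0^\times$ of $v$ with $\pi(\gamma)=t^\gamma$ for $\gamma\in\Lambda$. Let $(M,v,\pi)$ be an $\aleph_1$-saturated elementary extension of $(M_0,v,\pi)$, and embed $\oM_0$ in $\oM$ over $M_0$. Then $M$ is as in Notation \ref{not:M}, and $A$ is a $G$-stable subfield of $\oM$.

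If $c\in A^\times$, then $c$ and $\lt(c)$ are algebraic over $\bL_1$. So $\val(c)$ lies in $\Lambda$, and $\val(c/\lt(c)-1)$ is infinite or a positive element of $\Lambda$. Therefore $v$ and $\val$ agree on $A$, and
\begin{equation}\label{eq:ltA}
\rv(c)=\rv(\lt(c))\quad\text{in }\RV(\oM)\text{ for all }c\in A^\times.
\end{equation}

\emph{Step 2: The inertia group $I$ fixes $A$.} In characteristic zero $I$ is trivial, as $\Gamma_M$ is divisible. Let the characteristic be $p>0$ and let $\alpha=(\alpha_i)\in A$. After raising $\alpha$ to a power of $p$ and multiplying it by an element of $E^\times$, we may assume that its minimal polynomial $\mu$ over $E$ is separable and has coefficients of non-negative valuation. Let $e=\deg\mu$. The discriminant of $\mu$ lies in $E^\times$. By (a) there is a $k$ such that, for almost all $i$, the element $\alpha_i$ is a root of a monic polynomial $\mu_i$ of degree $e$ over $K_i[[t^{1/k}]]$ whose discriminant has valuation at most $kh_i$.

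Take the $Q_i$-th root of each coefficient of $\mu_i$. Since $K_i$ is perfect, this gives a monic polynomial over $K_i[[t^{1/(kN_i)}]]$. It has the root $\beta_i=\alpha_i^{1/Q_i}$, and its discriminant has valuation at most $kh_i/Q_i$. By (b) these valuations define an element of $\Delta$. Thus $\beta=(\beta_i)$ is a root of a monic polynomial over $O_M$ whose discriminant is a unit, and so $I$ fixes $\beta$.

Finally, $\alpha_i=\beta_i^{Q_i}$ is a linear combination of $1,\beta_i,\ldots,\beta_i^{e-1}$ over $L^{(i)}_{kN_i}$. Hence $\alpha\in M_0[\beta]$, and $I$ fixes $\alpha$.

\emph{Step 3: The action on $A(b)$.} Let $B_0=A(b_1,\ldots,b_n)$ and let $B$ be its algebraic closure in $\Omega$. We give both fields the valuation $\val$.

Each $f\in A[\ux]$ has a finite $\bG$-orbit, and by \eqref{eq:sym} so has $\lc(f(b))$. Almost all components of $\lc(f(b))$ thus have bounded degree over $K_i$, which means that $\lc(f(b))$ is algebraic over $\bK$. The residue field of $B$ is algebraic over that of $B_0$. It follows that $\lc(c)$ is algebraic over $\bK$ for every $c\in B$, and in particular lies in $\oM_0$. Taking $f=x_j$ shows moreover that $\lc(b_j)\in\bK$.

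Let $\sigma\in G$. On any finite Galois extension $M_0(\xi)$ of $M_0$ it agrees with an element of $\bG$. Indeed, the minimal polynomial of $\xi$ stays irreducible over $\bL$, because $M_0$ is algebraically closed in $\bL$. So almost all components of $\xi$ and $\sigma(\xi)$ are conjugate over $L^{(i)}$. We apply this to an extension which contains $\lc(f(b))$ and the coefficients of $f$. Then \eqref{eq:sym} gives
\begin{equation}\label{eq:Gsym}
\val\big((\sigma f)(b)\big)=\val(f(b)),\qquad\lc\big((\sigma f)(b)\big)=\sigma\big(\lc(f(b))\big)
\end{equation}
for all $f\in A[\ux]$ and $\sigma\in G$. In particular, $f(b)=0$ implies $(\sigma f)(b)=0$. Hence $f(b)\mapsto(\sigma f)(b)$ defines an action of $G$ on $B_0$ which preserves the valuation, has open stabilisers and fixes the $b_j$. By Step 2 it makes $B_0$ a $G$-field.

\emph{Step 4: The lift.} The group $\Gamma_M$ is a non-zero, divisible and $\aleph_1$-saturated ordered group, and $\Gamma_B$ is countable. By quantifier elimination for divisible ordered abelian groups there is an embedding of ordered groups $\varphi:\Gamma_B\to\Gamma_M$ which is the identity on $\Gamma_B\cap\Lambda$. We define an embedding
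\[
\theta:\RV(B)\longrightarrow\RV(\oM):\;\rv(c)\mapsto\rv\big(\lc(c)\cdot\pi(\varphi(\val c))\big).
\]
It is the identity on $\RV(A)$ by \eqref{eq:ltA}, and it is equivariant on $\RV(B_0)$ by \eqref{eq:Gsym}. Proposition \ref{prop:general} gives a lift $\iota$, and $a=\iota(b)\in M^n$ is a common zero of $f_1,\ldots,f_l$. If $\val(b_j)\in\Lambda$, then $\lt(b_j)\in M_0$ and
\[
v\big(a_j/\lt(b_j)-1\big)>0.
\]
These are finitely many first order conditions on $a$ with parameters in $M_0$. So they also have a solution in $M_0^n$. An element of $M_0$ with $v>0$ has $\val>0$, and hence this solution has the required leading terms.
\end{proof}

In the next two proofs we use that an ideal generated in degree at most $d$ is generated by $l=\binom{n+d}{n}$ of the given generators, repetitions allowed. A sequence of such ideals thus gives polynomials $f_1,\ldots,f_l\in\bL[\ux]$. We let $E$ be the countable field generated by their coefficients, and $A$ its algebraic closure in $\Omega$.

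\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that for each $i$ the claim with $C=i$ fails for some ideal $J_i$ over some perfect field $K_i$. The substitution $t\mapsto t^k$ extends to an automorphism of $\overline{L^{(i)}}$ which normalises $\cG_i$, commutes with $\lt$ and multiplies $\val$ by $k$. We may therefore assume that the generators of $J_i$ have coefficients in $K_i((t))$. Then $E\subset\bL_1$. Since $E$ is countable, a diagonal choice gives integers $h_i$ which satisfy condition (a) of Proposition \ref{prop:ultra}.

Let $\mathbf{F}\subset A[\ux]$ be a finite $\bG$-stable set containing the variables. For almost all $i$ the $i$-th components of its elements form a Galois system $\cF_i$ whose size and degrees are at most $i$. Let $Z_i$ be the set of $\cF_i$-symmetric points of $\oV(J_i)$ with non-zero coordinates whose image under $-\val$ is not in $\Lift(J_i)$. By our assumption and Lemma \ref{lem:easy}, the set $Z(\mathbf{F})=\prod Z_i$ is non-empty. It decreases as $\mathbf{F}$ grows, and $A[\ux]$ is the union of an increasing sequence of sets $\mathbf{F}$. Hence there is a point $b=(b^{(i)})$ which lies in all $Z(\mathbf{F})$. It satisfies \eqref{eq:sym} for all $f\in A[\ux]$ and $\sigma\in\bG$.

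Let $D_i$ be a common denominator of the entries of $\val(b^{(i)})$, and let $N_i=(iD_i)!$. Then condition (b) holds. By Proposition \ref{prop:ultra} we have $-\val(b^{(i)})\in\Lift(J_i)$ for almost all $i$, a contradiction.
\end{proof}

For part (b) we prove a more precise statement, which names the denominator and keeps the leading coefficients.

\begin{theorem}\label{thm:precise}
There is an integer $C_0=C_0(n,d)\geq1$ with the following property. Let $K$ be perfect, let $h,D\geq1$, and let $J\unlhd L[\ux]$ be generated by polynomials in $K[t,\ux]$ of degree at most $d$ in $\ux$ and at most $h$ in $t$. If the characteristic of $K$ is a prime $p$ dividing $C_0$, let $q$ be the least power of $p$ with $q\geq hD$. Otherwise let $q=1$. Set
\[
N=C_0\cdot\lcm(D,q).
\]
Then for every $b\in V(J)$ there is an $a\in V(J)\cap L_N^n$ such that $\lt(a_j)=\lt(b_j)$ for every $j$ with $\val(b_j)\in\frac1D\Z$.
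\end{theorem}
\begin{proof}
Suppose that for each $i$ the claim with $C_0=(i!)^2$ fails for some data $K_i$, $J_i$, $h_i$, $D_i$, $q_i$, $b^{(i)}$. Set $N_i=i!\cdot\lcm(D_i,q_i)$.

We check the hypotheses of Proposition \ref{prop:ultra}. A non-zero element of the ring generated by the coefficients of $f_1,\ldots,f_l$ is represented by non-zero polynomials in $K_i[t]$ of degree at most $kh_i$, for some $k$. Their valuations lie between $0$ and $kh_i$. This shows that $E\subset\bL_1$ and that (a) holds. If $\bK$ has characteristic $p>0$, then for almost all $i$ the number $q_i$ is a power of $p$ with $q_i\geq h_iD_i$. So $Q_i\geq p^{\lfloor i/p\rfloor}h_iD_i$, and (b) holds. The point $b=(b^{(i)})$ is fixed by $\bG$ and therefore satisfies \eqref{eq:sym}.

We obtain a $k$ such that, for almost all $i$, the ideal $J_i$ has a zero over $L^{(i)}_{kN_i}$ with the required leading terms. For $i\geq k$ the number $kN_i$ divides $(i!)^2\lcm(D_i,q_i)$. This contradicts the choice of the data.
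\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Enlarge the constant of part (a) so that $C\geq C_0^2$. By (a) the point $\omega$ has a lift $b$, to which we apply Theorem \ref{thm:precise}. If the characteristic is a prime $p$ dividing $C_0$, then $D\leq q<phD$. Hence $\lcm(D,q)=D'q$ and $N\leq C_0^2hDD'$. In all other cases $N=C_0D$.
\end{proof}

\begin{remark}
With $D=1$, Theorem \ref{thm:precise} gives a statement in which no tropical point is prescribed. If a system of degree at most $d$ in $\ux$ and $h$ in $t$ has any solution in Puiseux series, then it has one over $K((t^{1/N}))$ with $N\leq C(n,d)\cdot h$.
\end{remark}

\section{Sharpness of the Main Theorem}\label{sec:sharp}

In this section $K$ has characteristic $p>0$, and $\wp(z)=z^p-z$. Our examples rest on a quantitative form of the observation in \cite{Abh56}. For a rational $s>0$ we set
\[
z_k=\sum_{j=1}^kt^{-s/p^j},\qquad\text{so that}\qquad\wp(z_k)-t^{-s}=-t^{-s/p^k}.
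\]

\begin{lemma}\label{lem:AS}
Let $z\in L$ and $r>0$ with $\val(\wp(z)-t^{-s})\geq-r$. Then $z$ contains the term $t^{-s/p^j}$ for every $j\geq1$ with $s/p^j>r/p$. In particular, $\val(\wp(z)-t^{-s})<0$ for all $z\in L$.
\end{lemma}
\begin{proof}
For large $k$ we have $\val(\wp(z-z_k))\geq-r$, and hence $\val(z-z_k)\geq-r/p$. This proves the first claim. If the hypothesis held for all $r>0$, then $z$ would have infinitely many terms with negative exponent, which is impossible for a Puiseux series.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $J_m$ be as in Example \ref{ex:curve} and let $r<pm$ be rational. Then $(m,r)\in\Lift(J_m)$ if and only if $r>0$. If $p\nmid m$ and $(m,\frac1D)$ has a lift in $L_N^2$, then $N\geq mDD'$.
\end{proposition}
\begin{proof}
The equation of $J_m$ reads $y=\wp(x)-t^{-s}$ with $s=pm$. So $r>0$ is necessary by Lemma \ref{lem:AS}. If $r>0$ and $k$ is large, then
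\[
x=z_k+t^{-r/p},\qquad y=t^{-r}-t^{-r/p}-t^{-s/p^k}
\]
is a lift of $(m,r)$.

Let $(x,y)\in L_N^2$ lift $(m,\frac1D)$. Then $D\mid N$, since $\val(y)=-\frac1D$. Let $Q$ be the power of $p$ with $mD\leq Q<pmD$. By Lemma \ref{lem:AS} the series $x$ contains the term $t^{-m/Q}$, so $Q\mid N$. Hence $N\geq QD'\geq mDD'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (a) let $m$ be the largest integer prime to $p$ with $pm\leq h$. Then $h<p(m+2)\leq3pm$, and Proposition \ref{prop:curve} applies.

For (b) set $w(z)=\wp(z)-t^{-1}$ and $W=w(L)$. Since $w(0)=w(1)$ we also have $W=w(L^\times)$. All elements of $W$ have negative valuation by Lemma \ref{lem:AS}. The set $W$ contains $-t^{-1/p^k}$ for all $k$, and $W+\m_L=W$ by Hensel's Lemma. We claim that for $c\in L$
\begin{equation}\label{eq:positive}
\val(c)>0\quad\Longleftrightarrow\quad\exists\,z,z'\in L^\times:\;c\cdot w(z)w(z')=w(z')-w(z).
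\end{equation}
The right hand side says that $c=1/w_1-1/w_2$ with $w_1,w_2\in W$, which implies $\val(c)>0$. Conversely, choose $k$ with $2/p^k<\val(c)$, and set $w_2=-t^{-1/p^k}$ and $w_1=w_2/(1+cw_2)$. Then $w_1-w_2=-cw_2^2/(1+cw_2)$ lies in $\m_L$. So $w_1\in W$, and $c=1/w_1-1/w_2$.

Now let $\Sigma\subseteq\Q^n$ be given by finitely many equations and strict inequalities. For an equation $\beta\cdot\omega=r$ we impose $t^r\ux^\beta=1$. For an inequality $\beta\cdot\omega<r$ we impose the equation in \eqref{eq:positive}, with $c=t^r\ux^\beta$ and two new variables. Clearing denominators gives an ideal $J$. By \eqref{eq:positive} the projection of $\Lift(J)$ to $\Q^n$ lies in $\Sigma$. It equals $\Sigma$, since for $\omega\in\Sigma$ the point $(t^{-\omega_1},\ldots,t^{-\omega_n})$ extends to a zero of $J$ with non-zero coordinates. For a finite union of such sets we take the product of the ideals in a common polynomial ring.
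\end{proof}

\section{Some Valuation Theory}\label{sec:valuation}

Here we derive from the literature the three facts used in Sections \ref{sec:one} and \ref{sec:reduction}. Nothing in this section depends on the results above.

The first combines two theorems of Kuhlmann. Let $A$ be an algebraically closed valued field, and $F$ a finitely generated valued extension of transcendence degree one. If $\Gamma_F\neq\Gamma_A$ or $k_F\neq k_A$, then finite extensions of $F^h$ have no defect (\cite{Kuh10}, Theorem 1.1). Otherwise $F^h=A(z)^h$ for some $z\in F$ (\cite{Kuh19}, Theorem 1.2).

\begin{proposition}\label{prop:kuhlmann}
In all cases there is a $z\in F\setminus A$ such that $F^h$ is a finite unramified extension of $A(z)^h$.
\end{proposition}
\begin{proof}
If $\Gamma_F\neq\Gamma_A$, then $\Gamma_F/\Gamma_A\cong\Z$ and $k_F=k_A$. We choose $z$ such that its value generates $\Gamma_F/\Gamma_A$. If $k_F\neq k_A$, then $\Gamma_F=\Gamma_A$, and $k_F$ is a function field in one variable over the algebraically closed field $k_A$. We choose $z$ such that its residue is a separating element. In both cases $F^h/A(z)^h$ has ramification index one and separable residue extension. It has no defect by the first theorem applied to $A(z)$, so it is unramified. The remaining case is the second theorem.
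\end{proof}

\begin{lemma}\label{lem:rv}
Let $B$ be an algebraically closed valued field of equal characteristic which is algebraic over a subfield $B_0$. Let $P_0$ be the group of automorphisms of $B$ over $B_0$ which preserve the valuation.
\begin{enumerate}
\item If two embeddings $\theta_1,\theta_2:\RV(B)\to\RV(\oM)$ agree on $\RV(B_0)$, then $\theta_2=\theta_1\circ\tau$ for some $\tau\in P_0$.
\item The subgroup of $P_0$ acting trivially on $\RV(B)$ is trivial in characteristic zero and is a pro-$p$ group in characteristic $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $P_0$ is the decomposition group. It maps onto $\operatorname{Aut}(k_B/k_{B_0})$, and the kernel is the inertia group. The latter maps onto $\Hom(\Gamma_B/\Gamma_{B_0},k_B^\times)$ by sending $\tau$ to the character $v(b)\mapsto\overline{\tau(b)/b}$. The kernel of this map is the ramification group, which is trivial, respectively pro-$p$ (see \cite{EP05}, Sections 5.2 and 5.3). This gives (b).

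For (a) note that $\theta_1(k_B)=\theta_2(k_B)$, both being the algebraic closure of the image of $k_{B_0}$. By the first surjection we may assume that $\theta_1$ and $\theta_2$ agree on $k_B$. The homomorphism $\theta_2/\theta_1$ then factors through the torsion group $\Gamma_B/\Gamma_{B_0}$. Its values are roots of unity in $k_{\oM}$, and so they lie in $\theta_1(k_B^\times)$. The second surjection now provides $\tau$.
\end{proof}

\begin{notation}\label{not:R}
Let $O$, $\m$ and $k$ be the valuation ring, maximal ideal and residue field of $\oM$, and let $R$ be the henselisation of $O[X]$ at $\langle\m,X\rangle$. It is a domain, since $O[X]$ is normal. The ring $R/\m R$ is the henselisation of $k[X]$ at $\langle X\rangle$, a discrete valuation ring. For each $s\in\m$ there is a unique local $O$-homomorphism $R\to O$ with $X\mapsto s$. We denote it, and its extension to $R\otimes_O\oM$, by $g\mapsto g(s)$.
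\end{notation}

The last lemma is a form of the Weierstrass Preparation Theorem.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item If $g\in R\setminus\m R$ has order $e$ in $R/\m R$, then $g$ is a unit of $R$ times $(X-s_1)\cdots(X-s_e)$ with $s_1,\ldots,s_e\in\m$.
\item Every non-zero $g\in R\otimes_O\oM$ has the form $c\,g_0$ with $c\in\oM^\times$ and $g_0\in R\setminus\m R$.
\item If $g\in R\otimes_O\oM$ is not constant, then $g(\m)$ is an open ball. If $g(\m)=\m$, then $g\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The element $g$ is defined on an \'etale neighbourhood of the origin, and the origin is isolated in the closed fibre of its zero scheme. Since $O$ is henselian, the local ring of the zero scheme at this point is finite over $O$ (\cite{Stacks}, Tag 04GG). It is therefore henselian and equals $R/gR$. By Nakayama's Lemma, $R/gR$ is generated over $O$ by $1,X,\ldots,X^{e-1}$. Thus there is a monic $\mu\in O[X]$ of degree $e$ with $\mu=g\tilde g$ for some $\tilde g\in R$. Comparing orders in $R/\m R$ shows that $\mu$ reduces to $X^e$ and that $\tilde g$ is a unit. The roots of $\mu$ then lie in $\m$.

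(b) The localisation $R_{\m R}$ is a local ind-\'etale extension of the Gauss valuation ring $O[X]_{\m[X]}$. Hence it is a valuation ring with the same value group $\Gamma_{\oM}$ (\cite{Stacks}, Tag 0ASJ). So $g\,g_1=c\,g_2$ with $c\in\oM^\times$ and $g_1,g_2\in R\setminus\m R$. Factor $g_1$ and $g_2$ as in (a). If $X-s$ is a factor of $g_1$, then $g_2(s)=0$, so it is also a factor of $g_2$ and can be cancelled. In the end $g_1$ is a unit.

(c) By (b) we can write $g=g(0)+c\,g_0$ with $g_0\in R\setminus\m R$ and $g_0(0)=0$. Then $g_0(\m)\subseteq\m$. For each $s\in\m$ the reduction of $g_0-s$ has finite positive order, so $g_0-s$ has a zero in $\m$ by (a). Hence $g(\m)=g(0)+c\m$. If this ball is $\m$, then $g(0)\in\m$ and $c\in O^\times$, so that $g\in R$.
\end{proof}

\end{document}
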